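\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{Arrangements of curves without large crossing or disjoint subfamilies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct arrangements of $n$ curves in the plane, any two of which cross a bounded number of times, with at most $n^{5/13}$ pairwise crossing and at most $n^{5/13}$ pairwise disjoint members. For curves, the exponent $5/13<0.385$ replaces the exponent $0.405\ldots$ given by Kyn\v{c}l's arrangement of segments. The construction combines one of his arrangements with Hasse diagrams drawn in an annulus. We also show that curves, unlike segments, can always be flattened. Consequently the optimal exponent for curves exists, and the recursive method comes arbitrarily close to it.
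\end{abstract}

\section{Introduction}

A {\em curve\/} is a simple piecewise smooth arc in the plane. An {\em arrangement of curves\/} is a finite set of curves in which any two members have finitely many common points, each of them a transversal crossing at a smooth interior point of both, and no three members share a point. It is {\em $t$-intersecting\/} if any two members cross at most $t$ times. It is a {\em $(k,l)$-arrangement\/} if it has at most $k$ pairwise crossing and at most $l$ pairwise disjoint members. Let $s(k)$ be the maximum size of a $(k,k)$-arrangement of curves, and let $r(k)$ be the same maximum for straight-line segments.

Larman, Matou\v{s}ek, Pach and T\"or\H{o}csik~\cite{LMPT} proved that $r(k)\le k^5$. Their lower bound was improved by K\'arolyi, Pach and T\'oth~\cite{KPT} and then by Kyn\v{c}l~\cite{Ky}, who obtained $r(k)\ge k^{\log 169/\log 8}=k^{2.4669\ldots}$ for infinitely many $k$. Fox, Pach and Cs.~T\'oth~\cite{FPT} proved a polynomial upper bound for $t$-intersecting arrangements, with an exponent depending on $t$. Tomon~\cite{To} removed this dependence and showed that $s(k)\le k^{O(1)}$. We know of no published lower bound for curves with a larger exponent than Kyn\v{c}l's bound for segments. Our main result gives one. All logarithms below are binary.

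\begin{theorem}\label{main}
For every
\[
\gamma<\frac34+\frac{\log 13}{2}=2.6002\ldots
\]
there is a constant $t$ such that, for all sufficiently large $k$, some $t$-intersecting $(k,k)$-arrangement has at least $k^\gamma$ curves. In particular, this holds for $\gamma=13/5$.
\end{theorem}

Thus the exponent in the theorem of Fox, Pach and T\'oth cannot be better than $5/13$ once $t$ is large. Our curves are neither straight nor $x$-monotone. The theorem does not improve either bound on $r(k)$, and we do not determine the exponent of $s(k)$.

The closest earlier work is that of Suk and Tomon~\cite{ST}. They constructed Hasse diagrams on $n$ vertices with independence number $O(n^{3/4})$, and hence $n$ curves with no three pairwise disjoint and only $O(n^{3/4})$ pairwise crossing. Used in our argument, their graphs would give the exponent $2.5168\ldots$. To reach $13/5$ we use a different family of Hasse diagrams.

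\section{Proof of Theorem~\ref{main}}

The constructions in~\cite{KPT,Ky,LMPT} repeatedly replace every segment by a thin copy of a fixed starting arrangement. Kyn\v{c}l's starting arrangement is made of two unbalanced pieces, a $(2,4)$-arrangement and a $(4,2)$-arrangement. We keep the first piece. We replace the second by a $(k,2)$-arrangement of $k^{3/2-o(1)}$ curves, where $k$ is large.

We begin with the replacement step. A line {\em stabs\/} an arrangement $N$ if it meets every curve of $N$ and a long segment of it can be added to $N$ to form an arrangement. It stabs $N$ {\em simply\/} if, in addition, it crosses each curve exactly once.

\begin{lemma}\label{subst}
Let $M$ be a $(k,l)$-arrangement, and let $N$ be a $(k',l')$-arrangement stabbed by a line. Then there is a $(kk',ll')$-arrangement $M[N]$ of $|M|\cdot|N|$ curves. If $N$ is stabbed simply and both $M$ and $N$ are $t$-intersecting, then $M[N]$ is $t$-intersecting.
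\end{lemma}

\begin{proof}
Assume that the stabbing line is vertical. Cut the plane along it, pull the two halves apart, and reconnect the curves by horizontal segments. No crossing is created or destroyed. After rescaling, $N$ lies in the rectangle $Q=[-2,2]\times[-1,1]$ and meets the middle square $[-1,1]^2$ in horizontal segments spanning the square. We call these segments {\em strands}. Every curve has at least one strand, and exactly one if $N$ was stabbed simply.

Surround each curve $c\in M$ by a thin band, and choose a piecewise smooth homeomorphism $\varphi_c$ of $Q$ onto this band that takes the horizontal axis of $Q$ to $c$. We take the bands so thin that they overlap only in small, pairwise disjoint quadrilaterals, one for each crossing in $M$. We choose the homeomorphisms so that the quadrilateral at a crossing of $c$ and $c'$ lies in the images of both middle squares, and so that inside it each strand of $\varphi_c(N)$ crosses each strand of $\varphi_{c'}(N)$ exactly once.

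Let $M[N]$ consist of the curves $\varphi_c(d)$ with $c\in M$ and $d\in N$. Curves in the same band cross as they do in $N$. Curves in the bands of distinct $c$ and $c'$ cross if and only if $c$ and $c'$ cross. If each curve has a single strand, the number of crossings is also the same as for $c$ and $c'$.

A pairwise crossing subfamily therefore uses at most $k$ bands and at most $k'$ curves from each of them. Similarly, a pairwise disjoint subfamily has at most $ll'$ members.
\end{proof}

Kyn\v{c}l~\cite[Lemma~3]{Ky} constructed a $(2,4)$-arrangement of $13$ segments whose left and right endpoints can be confined to arbitrarily small neighborhoods of $(0,0)$ and $(1,0)$, respectively. We denote such a copy by $A$. It is $1$-intersecting, and a generic vertical line between the two neighborhoods stabs it simply.

The second piece starts as an abstract graph. A {\em Hasse diagram\/} is an acyclic directed graph in which, for every arc $uv$, there is no directed path from $u$ to $v$ with more than one arc. Its underlying graph has no triangle, because an acyclic triangle consists of a directed path of length two and an arc joining its ends.

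The next proof combines two known ideas. Lattice directions in convex position give unique paths, as in the work of Hesse~\cite{He} and of Coppersmith and Elkin~\cite{CE}. Placing an independent random multipartite graph on each line of an incidence structure is the random block construction; see Dudek and R\"odl~\cite{DR} and Mattheus and Verstraete~\cite{MV}.

\begin{lemma}\label{hasse}
Let $q\ge4$ be an integer, and put $h=2^q$ and $m=4q$. There is a Hasse diagram with $m^3h^3$ vertices and no independent set of size $16m^3h^2$.
\end{lemma}

\begin{proof}
Write $[j]=\{1,\dots,j\}$, and let
\[
V=[h]\times[mh]\times[m^2h],\qquad n=|V|=m^3h^3,\qquad p=16m^3h^2.
\]
For $a\in[m]$, let $e_a=(1,a,a^2)$. A {\em line\/} of direction $a$ is a nonempty set of the form $V\cap(v+\mathbb Z e_a)$ with $v\in V$, ordered by the first coordinate. Every vertex lies on exactly $m$ lines.

The line of direction $a$ through $(x,y,z)$ is determined by the integers $y-ax$ and $z-a^2x$. These take fewer than $2mh$ and $2m^2h$ values, respectively. Hence the total number $L$ of lines satisfies
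\begin{equation}\label{lines}
L\le m\cdot4m^3h^2=mp/4.
\end{equation}

For each line $\ell$ and each $v\in\ell$, declare $v$ to be a {\em source\/} of $\ell$ or a {\em target\/} of $\ell$. The two choices are equally likely, and all choices are independent. Draw an arc $uv$ whenever some line $\ell$ contains both vertices, $u$ precedes $v$ on $\ell$, $u$ is a source of $\ell$, and $v$ is a target of $\ell$.

We claim that every outcome is a Hasse diagram. The first coordinate increases along arcs, so there is no directed cycle. Let $uv$ be an arc on a line $\ell$, say $v-u=\lambda e_a$. Consider a directed path from $u$ to $v$ whose steps are $\lambda_i e_{a_i}$, with $\lambda_i>0$. Comparing the three coordinates gives
\[
\sum_i\lambda_i=\lambda,\qquad
\sum_i\lambda_i a_i=\lambda a,\qquad
\sum_i\lambda_i a_i^2=\lambda a^2.
\]
Thus $\sum_i\lambda_i(a_i-a)^2=0$, and the whole path lies on $\ell$. An interior vertex of the path would be both a target and a source of $\ell$. So the path has only one arc, which proves the claim.

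Now fix a set $I\subseteq V$ of size $p$. Suppose that a line $\ell$ contains $j$ vertices of $I$. They span no arc exactly when all targets of $\ell$ among them precede all sources of $\ell$ among them. This happens with probability
\[
(j+1)2^{-j}\le2^{1-j/2}.
\]
Different lines are independent, and $\sum_\ell|I\cap\ell|=mp$. By~\eqref{lines}, the probability that $I$ is an independent set is at most $2^{L-mp/2}\le2^{-mp/4}$. The number of choices for $I$ is
\[
\binom np\le\left(\frac{en}{p}\right)^p=\left(\frac{eh}{16}\right)^p<h^p=2^{mp/4}.
\]
With positive probability, therefore, no such set is independent.
\end{proof}

An arrangement is {\em radial\/} if each of its curves is given in polar coordinates by an equation $\vartheta=2\pi f(\rho)$, $1\le\rho\le2$, where $f$ is continuous and piecewise linear. The following representation is due to Middendorf and Pfeiffer~\cite{MP}; see also Pach and Tomon~\cite{PT}. We include a proof of the form that we need.

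\begin{lemma}\label{draw}
For every Hasse diagram $D$ there is a radial arrangement $\{c_v:v\in V(D)\}$ in which two curves are disjoint if and only if the corresponding vertices are adjacent.
\end{lemma}

\begin{proof}
Write $u\preceq v$ if $u=v$ or there is a directed path from $u$ to $v$. Call a function $f\colon V(D)\to\mathbb R$ {\em admissible\/} if
\[
0<f(v)-f(u)<1\qquad\text{for every arc }uv.
\]
The admissible functions form an open convex set. Since $D$ is acyclic, there is a function $g$ with values in $(0,1/8)$ that increases strictly along arcs. This function is admissible.

For a vertex $v$, let $U_v$ be the indicator function of $\{x:v\preceq x\}$, and let $W_v$ be the indicator function of $\{x:x\preceq v\}$. Both $U_v$ and $-W_v$ are nondecreasing along arcs.

We claim that for any two distinct nonadjacent vertices $u$ and $v$, there are two admissible functions for which the values of $f(v)-f(u)$ lie strictly on opposite sides of an integer.

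Suppose first that $u$ and $v$ are incomparable. Then $g+\frac12U_v$ and $g+\frac12U_u$ are admissible. The difference is positive for the first of them and negative for the second.

Otherwise, we may assume that $u\preceq v$. Put
\[
f=g+\tfrac34(U_v-W_u).
\]
If both $U_v$ and $-W_u$ increased along an arc $xy$, we would have $x\preceq u\preceq v\preceq y$. Every directed path from $u$ to $v$ has at least two arcs, so we would get a directed path from $x$ to $y$ with at least two arcs. This is impossible in a Hasse diagram. Hence $f$ increases along each arc by a positive amount smaller than $\frac18+\frac34$, and so $f$ is admissible. We have $f(v)-f(u)>\frac32$, whereas $g(v)-g(u)<1$. This proves the claim.

Choose a polygonal path $\rho\mapsto f_\rho$, $1\le\rho\le2$, in the set of admissible functions that visits the two functions chosen for each nonadjacent pair. All our requirements are strict inequalities. We may thus perturb the corners of the path so that they lie on none of the hyperplanes $f(v)-f(u)=i$, where $u\ne v$ and $i\in\mathbb Z$, and so that the path avoids the pairwise intersections of these hyperplanes.

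Let $c_v$ be the curve $\vartheta=2\pi f_\rho(v)$. These curves form a radial arrangement. Two curves $c_u$ and $c_v$ meet exactly when $f_\rho(v)-f_\rho(u)$ is an integer for some $\rho$. For an adjacent pair this never happens, by admissibility. For a nonadjacent pair it happens by the claim and the intermediate value theorem.
\end{proof}

We can now complete the proof of Theorem~\ref{main}. Lemmas~\ref{hasse} and~\ref{draw} give a radial $(16m^3h^2,2)$-arrangement of $m^3h^3$ curves. A generic circle $\rho=\rho_0$, with $1<\rho_0<2$, crosses each of these curves exactly once. Invert the plane at a point of this circle that lies on no curve. The circle becomes a line, and we obtain a simply stabbed $(16m^3h^2,2)$-arrangement $H_q$ of the same size.

Let $j$ be the least integer with $2^j\ge8m^3h^2$. One {\em round\/} of the construction applies Lemma~\ref{subst} once with $N=H_q$ and then $j$ times with $N=A$. A round multiplies the number of curves by
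\[
n_0=m^3h^3\,13^j.
\]
It multiplies the bound on pairwise disjoint curves by $k_0=2\cdot4^j$. It multiplies the bound on pairwise crossing curves by $16m^3h^2\,2^j\le k_0$.

Since $h=2^q$, $m=4q$ and $j=2q+O(\log q)$, we have
\[
\lim_{q\to\infty}\frac{\log n_0}{\log k_0}
=\frac{3+2\log13}{4}.
\]
Fix $q$ so large that $\gamma_0=\log n_0/\log k_0$ exceeds $\gamma$. Choose $t\ge1$ such that $H_q$ is $t$-intersecting.

Start with a single curve and perform $i$ rounds. The result is a $(k_0^i,k_0^i)$-arrangement of $n_0^i$ curves. Both pieces are simply stabbed, so the result is $t$-intersecting for every $i$. Given $k$, choose $i$ with $k_0^i\le k<k_0^{i+1}$. Then
\[
n_0^i\ge k^{\gamma_0}/n_0\ge k^\gamma
\]
for all sufficiently large $k$. Finally, $13^{10}>2^{37}$ shows that $\log13>3.7$, so $\gamma=13/5$ is allowed. \qed

\section{The reach of the recursive method}

Kyn\v{c}l~\cite{Ky} showed that some arrangements of segments cannot be flattened, so the recursion cannot start from an arbitrary arrangement of segments. For curves there is no such obstruction. The next statement may be folklore, but we have not found it in the literature.

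\begin{theorem}\label{flat}
Every arrangement of curves has the same intersection graph as an arrangement stabbed by a line. Consequently, $s(kk')\ge s(k)s(k')$ for all positive integers $k$ and $k'$, and
\[
\lim_{k\to\infty}\frac{\log s(k)}{\log k}
=\sup_{k\ge2}\frac{\log s(k)}{\log k}.
\]
This limit is finite and is at least $\frac34+\frac12\log13$.
\end{theorem}

Theorem~\ref{flat} also has a consequence for the unbalanced problem. Fox and Pach~\cite{FP} proved that $n$ curves with at most $k\ge2$ pairwise crossing members contain $n/(\log n)^{O(\log k)}$ pairwise disjoint ones. This bound cannot be improved to $n/(k\log n)^{O(1)}$.

\begin{corollary}\label{off}
For every $C>0$ there is $\varepsilon>0$ such that, for infinitely many $n$, some arrangement of $n$ curves has at most $k=n^\varepsilon$ pairwise crossing and at most $n/k^C$ pairwise disjoint members.
\end{corollary}

On the other hand, radial pieces have a definite limit.

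\begin{theorem}\label{radial}
Every radial $(k,l)$-arrangement has at most $k^2l$ curves. For infinitely many $k$, there is a radial $(k,k)$-arrangement of $k^{5/2-o(1)}$ curves.
\end{theorem}

The $(2,4)$-arrangement $A$ also satisfies the first inequality, as $13\le2^2\cdot4$, and the inequality is preserved by Lemma~\ref{subst}. So no combination of $A$ and radial arrangements gives an exponent above $3$. We do not know whether the limit in Theorem~\ref{flat} reaches $3$.

\subsection{Proof of Theorem~\ref{flat} and Corollary~\ref{off}}

Regard the endpoints and crossings of the arrangement as the vertices of a plane graph. By redrawing this graph, we may assume that all curves are polygonal. On each curve choose a point that is not an endpoint, a corner or a crossing. After a rotation, the chosen points have distinct $y$-coordinates.

There is a continuous piecewise linear function $g\colon\mathbb R\to\mathbb R$, with finitely many pieces, whose graph $x=g(y)$ crosses each curve transversally at its chosen point. After a small perturbation of $g$, this graph still crosses every curve and is in general position with respect to the arrangement. The homeomorphism
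\[
(x,y)\mapsto(x-g(y),y)
\]
takes the graph to the $y$-axis and takes polygonal curves to polygonal curves. The image of the arrangement is therefore stabbed by a line.

Lemma~\ref{subst} now applies to any two arrangements and gives $s(kk')\ge s(k)s(k')$. Fix $k_0\ge2$. Since $s$ is nondecreasing,
\[
s(k)\ge s(k_0)^{\lfloor\log k/\log k_0\rfloor}.
\]
Hence the lower limit of $\log s(k)/\log k$ is at least $\log s(k_0)/\log k_0$. This holds for every $k_0$, so the limit exists and equals the supremum. It is finite by Tomon's theorem~\cite{To}, and the lower bound is Theorem~\ref{main}.

For the corollary, we use a theorem of Walczak~\cite{Wa}: for every $\delta>0$, some triangle-free intersection graph of $n_0$ segments has independence number at most $\delta n_0$. Take $\delta=2^{-C}$. After replacing any touchings or overlaps by crossings of curves, the graph is realized by an arrangement of curves. By the first part of the proof, we may assume that this arrangement is stabbed by a line.

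Starting from a single curve, apply Lemma~\ref{subst} with this arrangement $i$ times. We obtain $n=n_0^i$ curves, with at most $k=2^i$ pairwise crossing and at most $(\delta n_0)^i=n/k^C$ pairwise disjoint. The corollary follows with $\varepsilon=1/\log n_0$. \qed

\subsection{Proof of Theorem~\ref{radial}}

Consider a radial $(k,l)$-arrangement of $n$ curves. Describe each curve $c$ by a function $f_c$ normalized so that $f_c(1)\in[0,1)$. Write $c<d$ if $f_c<f_d$ on the whole interval $[1,2]$. This is a partial order, and any two incomparable curves cross. Its antichains have size at most $k$, so it contains a chain
\[
c_1<c_2<\dots<c_L,\qquad L\ge n/k.
\]

By the normalization, two curves $c_i$ and $c_j$ with $i<j$ are disjoint exactly when $f_{c_j}-f_{c_i}<1$ throughout $[1,2]$. In that case all the curves $c_i,c_{i+1},\dots,c_j$ are pairwise disjoint, so $j-i<l$. It follows that $c_1,c_{1+l},c_{1+2l},\dots$ pairwise cross. Thus $L\le kl$ and $n\le k^2l$.

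For the lower bound, take the radial $(k,2)$-arrangement of $m^3h^3$ curves from Section~2, where $k=16m^3h^2$. Replace every curve by $k/2$ copies rotated about the origin through distinct, sufficiently small generic angles. Copies of the same curve are disjoint, and copies of different curves cross exactly when the originals do. The result is a radial $(k,k)$-arrangement with $m^3h^3k/2=k^{5/2-o(1)}$ curves. \qed

\end{document}
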